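\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Crit}{Crit}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The product on Generating Family Cohomology]
{The product on Generating Family Cohomology as a triple intersection number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Myer defined a product $\mu_2$ on the generating family cohomology of a Legendrian submanifold by counting gradient flow trees, and proved that it is invariant under equivalence of generating families and under Legendrian isotopy. This paper gives a short proof of that theorem. The product is written as the integral of a cup product of three singular cohomology classes with supports. Both the formula in terms of flow trees and the invariance under isotopy then follow by deforming this integral. No gluing theorem or compactified moduli space is needed.
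\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $M$ be $\R^n$ or a closed $n$-manifold, and give $J^1M=T^*M\times\R$ its standard contact structure. Many Legendrian submanifolds $\Lambda\subset J^1M$ can be described by a generating family, a function $F:M\times\R^N\to\R$ for which
\[
\Lambda=\{(x,\partial_xF(x,e),F(x,e))\mid \partial_eF(x,e)=0\}.
\]
The Reeb chords of $\Lambda$ then appear as the critical points of positive value of the difference function $w(x,e_1,e_2)=F(x,e_1)-F(x,e_2)$. The Morse complex on these points computes the generating family cohomology $GH^*(F)$; see \cite{traynor,jt,fr,st}. Myer equipped these groups with a product.

\begin{thm}[{\cite[Theorem 1.1]{myer}}]\label{main}
Let $\Lambda\subset J^1M$ have a linear-at-infinity generating family $F$. There is a map
\[
\mu_2:GH^i(F)\otimes GH^j(F)\to GH^{i+j}(F)
\]
with the following properties.
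\begin{enumerate}
\item It is induced by the mod $2$ count of flow trees, and is independent of the auxiliary choices in that count.
\item It is defined for every generating family equivalent to $F$, and is preserved by stabilization and by fiber-preserving diffeomorphism.
\item If a Legendrian isotopy $\Lambda^t$ starting at $\Lambda$ is lifted to a path of generating families $F^t$, then the continuation map $\Phi$ is an isomorphism and the following diagram commutes:
\[
\xymatrix{
GH^i(F^0)\otimes GH^j(F^0)\ar[d]_{\Phi\otimes\Phi}\ar[r]^-{\mu_2^0}&GH^{i+j}(F^0)\ar[d]^{\Phi}\\
GH^i(F^1)\otimes GH^j(F^1)\ar[r]^-{\mu_2^1}&GH^{i+j}(F^1).}
\]
\end{enumerate}
\end{thm}

Part (1) is Theorem~\ref{trees}, part (2) consists of Propositions~\ref{fpd} and~\ref{stab}, and part (3) consists of Proposition~\ref{cont} and Theorem~\ref{iso}.

The proof in \cite{myer} compactifies the spaces of flow trees to manifolds with corners, and obtains isotopy invariance from the boundary of a second family of moduli spaces. Our proof rests on one identity. If $\pi_{ij}(x,e_1,e_2,e_3)=(x,e_i,e_j)$, then
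\begin{equation}\label{add}
w\circ\pi_{13}=w\circ\pi_{12}+w\circ\pi_{23}.
\end{equation}
We represent elements $a,b$ of $GH^*(F)$ by classes supported on sets where $w$ is positive and proper, and elements $c$ of the dual space by classes supported where $w$ is bounded above. By \eqref{add}, the class $\pi_{12}^*a\cup\pi_{23}^*b\cup\pi_{13}^*c$ has compact support, and its integral defines $\mu_2$. The other inputs are the stable manifold theorem, the transversality theorem and textbook algebraic topology. We use definitions from \cite{myer} but none of its results. We do not recover the corner structure on the moduli spaces, which is not part of Theorem~\ref{main}.

Several of the ideas have earlier sources. The flow trees use Sabloff's extended difference functions, sketched by Henry and Rutherford \cite{hr}. Cup products were used with generating functions by Viterbo \cite{viterbo}, and Shende \cite{shende} identified generating family cohomology with morphisms of sheaves. Closest to our definition is a proposal of Tanaka and Traynor \cite[Section 1]{tt}. They announce a product on the dual of their generating family spectrum, built from the embedding $(\pi_{12},\pi_{23})$, and they expect it to lift Myer's. The formula itself is patterned on convolution in Borel--Moore homology \cite{cg}. Representing Morse classes by unstable manifolds, and computing cup products by intersecting them, is classical; see \cite{milnor,schwarz,hl,az}, and \cite{rv,rsw} for functoriality and products on noncompact manifolds. What is added here is a choice of supports for which the definition, the comparison with trees and the invariance are all short.

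Section~\ref{sec:back} fixes notation. Section~\ref{sec:supp} describes $GH^*(F)$ by classes with supports, and Section~\ref{sec:product} defines $\mu_2$ and computes it by flow trees. Sections~\ref{sec:equiv} and~\ref{sec:iso} treat equivalence and isotopy.

\section{Background}\label{sec:back}

All coefficients and all counts are in $\Z_2$. Legendrians are compact and embedded.

\subsection{Generating Family Background}
Put $X=M\times\R^{2N}$, $d=\dim X=n+2N$ and $P_3=M\times\R^{3N}$. The \emph{standard metric} on these spaces is the product of a fixed metric on $M$, Euclidean if $M=\R^n$, with the Euclidean metric on the fiber.

A family $F$ is \emph{linear-at-infinity} if it equals a nonzero linear function of $e$ outside a compact set. A \emph{stabilization} of $F$ is a family $F(x,e)+Q_0(u)$, where $Q_0$ is a nondegenerate quadratic form. \emph{Equivalence} is generated by stabilization and by precomposition with fiber-preserving diffeomorphisms $(x,e)\mapsto(x,\phi_x(e))$.

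Call a metric $g$ on $X$ \emph{tame} for $F$ if it is complete and $|\nabla_gw|$ is bounded away from zero outside a compact set. If $F$ is linear-at-infinity, every metric that is standard outside a compact set is tame; this includes the metrics of \cite{myer}. The product of a tame metric with a Euclidean one is tame for a stabilization, and tame metrics pull back under fiber-preserving diffeomorphisms. Tameness is all that we assume at infinity, except in Subsection~\ref{ssec:trees} and Section~\ref{sec:iso}.

The positive critical values of $w$ are the lengths of the Reeb chords of $\Lambda$. These are bounded above, and are bounded away from zero because $\partial_z$ is nowhere tangent to $\Lambda$. Fix $0<\eps<\omega$ so that they all lie in $(\eps,\omega)$, and put
\[
X_+=\{w>\eps\}.
\]

\subsection{Morse Theory Basics}
As usual, when we speak of $GH^*(F)$ we assume that the critical points in $X_+$ are nondegenerate. They then form a finite set $\Crit_+(w)$. Choose a tame metric. The vector field
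\[
\xi=\frac{w-\eps}{1+|\nabla w|^2}\,\nabla w
\]
has the same orbits in $X_+$ as $\nabla w$. Its flow on $X_+$ is complete, since $|\xi\log(w-\eps)|\le1$ and $|\xi|\le w-\eps$.

Let $W^u(p),W^s(p)\subset X_+$ be the unstable and stable manifolds of $p\in\Crit_+(w)$ for this flow. By the stable manifold theorem (see \cite{am}), they are embedded open balls of codimensions $\ind p$ and $d-\ind p$. We take the metric to satisfy the Smale condition, $W^u(p)\pitchfork W^s(q)$ for all $p,q$. A nonconstant trajectory from $p$ to $q$ then forces $\ind p<\ind q$.

The cochain complex of $F$ is spanned by $\Crit_+(w)$, with grading $|p|=\ind p-N$. The coefficient of $q$ in $\delta p$, for $\ind q=\ind p+1$, is the number of trajectories from $p$ to $q$. Its cohomology is $GH^*(F)$. The homology of the transposed complex is denoted by $GH_*(F)$. Writing $\alpha(p)$ for the coefficient of $p$ in $\alpha$, the pairing $\langle\alpha,\zeta\rangle=\sum_p\alpha(p)\zeta(p)$ makes $GH^k(F)$ and $GH_k(F)$ dual vector spaces.

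\subsection{Cohomology with Supports}
For a locally closed subset $Z$ of a manifold $P$, put $H_Z^*(P)=H^*(O,O\setminus Z)$, where $O$ is any open set containing $Z$ as a closed subset. By excision the choice of $O$ does not matter. Such classes pull back under maps, and the cup product takes $H_Z^*\otimes H_{Z'}^*$ to $H_{Z\cap Z'}^*$. There is a natural map $H_Z^*\to H_{Z'}^*$ when $Z$ is closed in $Z'$, and a restriction $H_{Z'}^*\to H_Z^*$ when $Z$ is open in $Z'$. We use the following standard facts; see \cite{hatcher,ms}.

\begin{enumerate}
\item[(T)] If $Z$ is a submanifold of codimension $k$, then $H_Z^*(P)\cong H^{*-k}(Z)$. The class corresponding to $1$ is the Thom class. It counts intersections with transverse $k$-cycles, and is compatible with products and with transverse pullback.
\item[(I)] If $Z$ is compact, evaluation on the fundamental class defines $\int_P:H_Z^{\dim P}(P)\to\Z_2$. It is unchanged by enlarging $Z$ and by diffeomorphisms, is multiplicative on cross products, and equals $1$ on the Thom class of a point.
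\item[(H)] Let $f:P\times[0,1]\to P'$ be a homotopy and let $u\in H_Z^{\dim P}(P')$. If $f^{-1}(Z)$ is compact, then $\int_P(f^\tau)^*u$ is independent of $\tau\in[0,1]$.
\end{enumerate}
For (H), let $S\subset P$ be the projection of $f^{-1}(Z)$. Then $f^*u$ gives a class on the pair $(P,P\setminus S)\times[0,1]$, whose restrictions to all slices agree.

\section{An Approach to Generating Family Cohomology by Supports}\label{sec:supp}

We introduce two groups whose definition involves no metric, and identify them with $GH^*(F)$ and $GH_*(F)$.

\begin{defn}
A \emph{support} for $w$ is a set $Z\subset X_+$ such that $Z\cap\{w\le h\}$ is compact for every $h\in\R$. Let $B=\{\eps<w\le\omega\}$, and put
\[
H_\up^*(w)=\varinjlim_{Z}H_Z^*(X),\qquad
H_\dn^*(w)=H_B^*(X)=H^*(X_+,\{w>\omega\}),
\]
where the direct limit is over all supports.
\end{defn}

\subsection{Representing Morse classes}
Consider the sets
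\[
W_k^u=\bigcup_{\ind p\ge k}W^u(p),\qquad W_k^s=\bigcup_{\ind p\le k}W^s(p).
\]
We refer to the manifolds in these unions as \emph{strata}, and write $W^u=W^u_0$ and $W^s=W^s_d$.

\begin{lem}\label{flow}
\begin{enumerate}
\item Given a compact set $K\subset X$ and $h\in\R$, the trajectory segments in $\{\eps<w\le h\}$ that meet $K$ all lie in one compact subset of $X$.
\item In forward time, a trajectory either converges to a point of $\Crit_+(w)$ or has $w\to\infty$. In backward time, it either converges to such a point or has $w\to\eps$.
\item The closure of $W^u(p)$ in $X_+$ lies in $W^u(p)\cup W^u_{\ind p+1}$, and that of $W^s(p)$ lies in $W^s(p)\cup W^s_{\ind p-1}$. In particular, $W_k^u$ and $W_k^s$ are closed in $X_+$.
\end{enumerate}
\end{lem}

\begin{proof}
Enlarge $K$ so that $|\nabla w|\ge\kappa>0$ outside it. There, $w$ increases by at least $\kappa$ per unit length of trajectory. So the segments stay within distance $(h-\eps)/\kappa$ of $K$, and (1) follows from completeness.

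By (1), a half-trajectory on which $w$ stays in a compact subinterval of $(\eps,\infty)$ is relatively compact in $X_+$. It therefore converges to one of the isolated critical points, which gives (2).

For (3), let $C$ be the closure of $W^u(p)$. It is invariant and lies in $\{w\ge w(p)\}$, so by (2) each of its points lies in $W^u(q)$ for some critical point $q\in C$. We show that $\ind q>\ind p$ if $q\ne p$. Take a small closed ball $D$ around $q$ and points of $W^u(p)$ tending to $q$. Flow each point backward until it first meets $\partial D$. The times required tend to infinity, so a limit $y\in C\cap\partial D$ of the meeting points has its forward orbit in $D$. Thus $y\in W^s(q)$. Also $y\in W^u(q')$ for some $q'\in C$, and then $\ind q'<\ind q$. Repeat with $q'$ in place of $q$. The process can end only at $p$, so $\ind p<\ind q$. Reversing the flow gives the statement for $W^s(p)$.
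\end{proof}

\begin{prop}\label{rep}
\begin{enumerate}
\item For each Morse cocycle $\alpha$ of index $k$, there is a unique class $\alpha^u\in H^k_{W^u_k}(X)$ whose restriction to each stratum $W^u(p)$ with $\ind p=k$ is $\alpha(p)$ times the Thom class. The set $W^u_k$ is a support, and $\alpha\mapsto\alpha^u$ induces an isomorphism $GH^{k-N}(F)\cong H^k_\up(w)$.
\item In the same way, each Morse cycle $\zeta$ of index $k$ determines a class $\zeta^s\in H^{d-k}_{W^s_k}(X)$, and $\zeta\mapsto\zeta^s$ induces an isomorphism $GH_{k-N}(F)\cong H^{d-k}_\dn(w)$.
\end{enumerate}
\end{prop}

\begin{proof}
The open sets $U_k=X_+\setminus W^u_{k+1}$ increase from $U_{-1}=X_+\setminus W^u$ to $U_d=X_+$. By Lemma~\ref{flow}(3), $U_k\setminus U_{k-1}$ is a closed submanifold of $U_k$ whose components are the balls $W^u(p)$ with $\ind p=k$. By (T), $H^*(U_k,U_{k-1})$ is concentrated in degree $k$ and has their Thom classes as a basis. The dual basis consists of the small discs $D(p)=W^s(p)\cap\{w\ge w(p)-\eta\}$.

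If $\ind q=k+1$, the sphere $\partial D(q)$ meets $W^u(p)$ transversely, once for each trajectory from $p$ to $q$. So the connecting map $H^k(U_k,U_{k-1})\to H^{k+1}(U_{k+1},U_k)$ is $\delta$. The exact sequences of triples now show, exactly as for cellular cohomology \cite[Theorem 3.5]{hatcher}, that restriction identifies
\[
H^k_{W^u_k}(X)=H^k(X_+,U_{k-1})
\]
with the space of Morse cocycles, and that the map to $H^k_{W^u}(X)=H^k(X_+,U_{-1})$ is the quotient by the coboundaries.

It remains to compare $H^*_{W^u}(X)$ with $H^*_\up(w)$. Given a support $Z$, add to it a compact neighborhood of $\Crit_+(w)$ in $X_+$, and let $Z'$ be the closure of the forward orbit of the result. Then $w\ge h_0$ on $Z'$ for some $h_0>\eps$, and $Z'$ is a support by Lemma~\ref{flow}(1). It contains $W^u$, so the closed sets $W^u_k$ are supports too. The backward flow preserves both sides of the inclusion
\[
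X_+\setminus Z'\subset X_+\setminus W^u.
\]
By Lemma~\ref{flow}(2), it carries every compact subset of the right side into $\{w<h_0\}$, and hence into the left side. So the inclusion is an isomorphism on homology, and $H^*_{W^u}(X)\to H^*_{Z'}(X)$ is an isomorphism. The sets $Z'$ are cofinal among supports, which proves (1).

For (2), reverse the flow in the first two paragraphs; this transposes $\delta$. Then apply the last argument to the forward flow and the inclusion $\{w>\omega\}\subset X_+\setminus W^s$.
\end{proof}

\subsection{Integrals as counts}
The next lemma is how we pass from integrals to counts of trajectories and trees.

\begin{lem}\label{count}
For $i=1,\dots,m$, let $a_i$ be the class given by Proposition~\ref{rep} for a Morse cocycle or cycle $\alpha_i$, and let $W_i$ be the set $W^u_k$ or $W^s_k$ on which it is supported. The function and metric may depend on $i$. Let $f_i:P\to X$ be smooth maps from a manifold of dimension $\sum\deg a_i$. Suppose that $S=\bigcap f_i^{-1}(W_i)$ is compact and that $(f_1,\dots,f_m)$ is transverse to every product of strata. Then $S$ is finite, and
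\[
\int_Pf_1^*a_1\cup\dots\cup f_m^*a_m
=\sum_{p_1,\dots,p_m}\alpha_1(p_1)\cdots\alpha_m(p_m)\;\#\bigcap_if_i^{-1}\bigl(W_i(p_i)\bigr),
\]
where $W_i(p_i)$ runs over the strata of $W_i$ of codimension $\deg a_i$.
\end{lem}

\begin{proof}
Every stratum of $W_i$ has codimension at least $\deg a_i$. By transversality, $(f_1,\dots,f_m)$ misses any product in which one of these inequalities is strict. The remaining strata are open in $W_i$, and their products are met in isolated points. So $S$ is discrete and hence finite. By (T), at each point of $S$ the integrand is $\prod\alpha_i(p_i)$ times the Thom class of that point. Now apply (I).
\end{proof}

If $Z$ is a support then $Z\cap B$ is compact. So there is a pairing $\langle a,c\rangle=\int_Xa\cup c$ between $H^k_\up(w)$ and $H^{d-k}_\dn(w)$.

\begin{cor}\label{perfect}
We have $\langle\alpha^u,\zeta^s\rangle=\langle\alpha,\zeta\rangle$. In particular, this pairing is perfect.
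\end{cor}

\begin{proof}
Apply Lemma~\ref{count} with $f_1=f_2=\mathrm{id}_X$. If $\ind p=\ind q$, then $W^u(p)\cap W^s(q)$ is a point when $p=q$ and is empty otherwise.
\end{proof}

From now on we identify $GH^*(F)$ with $H^{*+N}_\up(w)$. This also identifies the groups defined by different metrics. Proposition~\ref{cont} will show that these identifications are the usual continuation maps.

\section{Product Structure}\label{sec:product}

\subsection{Definition of $\mu_2$}

\begin{lem}\label{compact}
If $Z_1$ and $Z_2$ are supports, then $\pi_{12}^{-1}(Z_1)\cap\pi_{23}^{-1}(Z_2)\cap\pi_{13}^{-1}(B)$ is a compact subset of $P_3$.
\end{lem}

\begin{proof}
Suppose that $\pi_{12}y\in Z_1$ and $\pi_{23}y\in Z_2$. By \eqref{add}, $w(\pi_{13}y)>2\eps$, so the third condition reduces to the closed condition $w(\pi_{13}y)\le\omega$. By \eqref{add} again, this condition confines $\pi_{12}y$ and $\pi_{23}y$ to the compact sets $Z_i\cap\{w\le\omega\}$. These two projections record all the coordinates of $y$.
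\end{proof}

\begin{defn}\label{product}
For $a\in H^{i+N}_\up(w)$, $b\in H^{j+N}_\up(w)$ and $c\in H_\dn^{d-(i+j+N)}(w)$, the degrees add up to $d+N=\dim P_3$. Put
\[
T(a,b,c)=\int_{P_3}\pi_{12}^*a\cup\pi_{23}^*b\cup\pi_{13}^*c.
\]
By Corollary~\ref{perfect}, there is a unique $\mu_2(a\otimes b)\in H^{i+j+N}_\up(w)=GH^{i+j}(F)$ such that
\[
\langle\mu_2(a\otimes b),c\rangle=T(a,b,c)\quad\text{for all }c.
\]
\end{defn}

No metric appears in this definition. The constants $\eps$ and $\omega$ do not affect it either. Indeed, the number $T(\alpha^u,\beta^u,\zeta^s)$ does not involve $\omega$, and increasing $\eps$ only restricts $\zeta^s$ to a smaller open set, which still contains the image under $\pi_{13}$ of the support of the integrand.

\subsection{Gradient flow trees}\label{ssec:trees}
Let $F$ be linear-at-infinity. We recall the count from \cite[Sections 4--6]{myer}. Let $Q:\R^N\to\R$ equal $|e|^2$ outside a compact set and have a single critical point, a nondegenerate minimum of value $0$. Choose a metric $g_Q$ on $\R^N$ that is Euclidean outside a compact set. The extended difference functions on $P_3$ are
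\[
w_{1,2;3}=w\circ\pi_{12}+Q(e_3),\quad
w_{2,3;3}=w\circ\pi_{23}+Q(e_1),\quad
w_{1,3;3}=w\circ\pi_{13}-Q(e_2).
\]
Each is given the corresponding product metric $g\oplus g_Q$, and its critical points are identified with those of $w$.

Let $s=(s_1,s_2,s_3)$ be a triple of small vectors, and let $\sigma_i:P_3\to P_3$ be translation by $s_i$. When $M$ is closed, it is embedded in a Euclidean space and the translation is followed by the nearest-point projection to $M$. For small $s$, each $\sigma_i$ is a diffeomorphism.

A \emph{flow tree} in $\M(p_1,p_2;p_0|s)$ consists of gradient half-trajectories $\gamma_1,\gamma_2:(-\infty,0]\to P_3$ of $w_{1,2;3},w_{2,3;3}$ coming from $p_1,p_2$, and a gradient half-trajectory $\gamma_3:[0,\infty)\to P_3$ of $w_{1,3;3}$ going to $p_0$, such that
\[
\sigma_1(\gamma_1(0))=\sigma_2(\gamma_2(0))=\sigma_3(\gamma_3(0)).
\]
We call this common point the \emph{vertex}. Put
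\[
m_2(p_1\otimes p_2)=\sum_{|p_0|=|p_1|+|p_2|}\#\M(p_1,p_2;p_0|s)\cdot p_0.
\]

\begin{thm}\label{trees}
For almost every sufficiently small $s$, the sets counted by $m_2$ are finite. If $\alpha$ and $\beta$ are cocycles, then $m_2(\alpha\otimes\beta)$ is a cocycle representing $\mu_2([\alpha]\otimes[\beta])$. In particular, the product defined by flow trees is independent of $g$, $Q$, $g_Q$ and $s$.
\end{thm}

\begin{proof}
Put $f_1=\pi_{12}\sigma_1^{-1}$, $f_2=\pi_{23}\sigma_2^{-1}$ and $f_3=\pi_{13}\sigma_3^{-1}$. Let $f_i^\tau$, for $\tau\in[0,1]$, be the same maps with $\tau s$ in place of $s$. Since $dw$ is bounded in the standard metric, \eqref{add} shows that for small $s$
\begin{equation}\label{almost}
|w\circ f_3^\tau-w\circ f_1^\tau-w\circ f_2^\tau|\le\eps\quad\text{on }P_3.
\end{equation}
Suppose that $f_1^\tau y$ and $f_2^\tau y$ lie in $W^u$. By \eqref{almost}, $f_3^\tau y$ lies in $X_+$, where each $W^s_k$ is closed. If also $f_3^\tau y\in W^s_k$, then \eqref{almost} confines $f_1^\tau y$ and $f_2^\tau y$ to the compact set $W^u\cap\{w\le\omega\}$. Hence, for any $k_1,k_2,k$, the set
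\[
\{(y,\tau)\mid f_1^\tau y\in W^u_{k_1},\ f_2^\tau y\in W^u_{k_2},\ f_3^\tau y\in W^s_k\}
\]
is compact.

The gradient flows of the extended difference functions are products. Every point of $\R^N$ tends to the minimum of $Q$ under the backward flow of $Q$ and under the forward flow of $-Q$. So the extra coordinate of each $\gamma_i(0)$ is unconstrained, and sending a tree to its vertex gives a bijection
\[
\M(p_1,p_2;p_0|s)\cong f_1^{-1}(W^u(p_1))\cap f_2^{-1}(W^u(p_2))\cap f_3^{-1}(W^s(p_0)).
\]
No tree is lost by taking $W^s(p_0)$ inside $X_+$, since we saw that $f_3y\in X_+$ automatically.

The map $(y,s)\mapsto(f_1y,f_2y,f_3y)$ is a submersion. So for almost every $s$, the map $(f_1,f_2,f_3)$ is transverse to each of the finitely many products of strata. Lemma~\ref{count} now gives finiteness. Together with (H), it gives
\begin{align*}
\langle m_2(\alpha\otimes\beta),\zeta\rangle
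&=\int_{P_3}f_1^*\alpha^u\cup f_2^*\beta^u\cup f_3^*\zeta^s\\
&=T(\alpha^u,\beta^u,\zeta^s)=\langle\mu_2([\alpha]\otimes[\beta]),[\zeta]\rangle
\end{align*}
for every cycle $\zeta$. The last expression vanishes when $\zeta$ is a boundary, so $m_2(\alpha\otimes\beta)$ is a cocycle. The same equality identifies its class.
\end{proof}

\section{Invariance with respect to Equivalences of $F$}\label{sec:equiv}

\subsection{Fiber-Preserving Diffeomorphism}

\begin{prop}\label{fpd}
If $F'(x,e)=F(x,\phi_x(e))$ for a fiber-preserving diffeomorphism, then the induced isomorphism $GH^*(F)\cong GH^*(F')$ preserves $\mu_2$.
\end{prop}

\begin{proof}
Applying $\phi_x$ to every fiber coordinate gives diffeomorphisms of $X$ and $P_3$ that commute with the maps $\pi_{ij}$ and pull $w$ back to the difference function of $F'$. They therefore identify the groups $H^*_\up$ and $H^*_\dn$, the pairing and $T$. If we pull back the metric as well, this identification is the one given by the bijection of critical points and trajectories.
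\end{proof}

\subsection{Stabilization}

\begin{prop}\label{stab}
If $F'(x,e,u)=F(x,e)+Q_0(u)$ is a stabilization of $F$, then the induced isomorphism $GH^*(F)\cong GH^*(F')$ preserves $\mu_2$.
\end{prop}

\begin{proof}
Let $u\in\R^K$, and write $u=(u^+,u^-)$ according to the positive and negative eigenspaces of $Q_0$. The new difference function is $w'=w+Q_0(u_1)-Q_0(u_2)$, and we use the product of $g$ with the Euclidean metric. The quadratic part has one critical point, of index $K$, with unstable and stable manifolds
\[
L^u=\{u_1^-=u_2^+=0\},\qquad L^s=\{u_1^+=u_2^-=0\}.
\]
The unstable and stable manifolds of $(p,0)$ are $W^u(p)\times L^u$ and $(W^s(p)\times L^s)\cap\{w'>\eps\}$. So the Smale condition holds, and $p\mapsto(p,0)$ is an isomorphism of graded complexes. This is the isomorphism in the statement.

Let $\theta^u$ and $\theta^s$ be the Thom classes of $L^u$ and $L^s$. By the uniqueness in Proposition~\ref{rep}, the representatives of $\alpha$ and $\zeta$ for $F'$ are $\alpha^u\times\theta^u$ and the restriction of $\zeta^s\times\theta^s$ to $\{w'>\eps\}$. The three conditions
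\[
(u_1,u_2)\in L^u,\qquad(u_2,u_3)\in L^u,\qquad(u_1,u_3)\in L^s
\]
set each of the six components $u_i^\pm$ to zero exactly once. So they cut out the origin of $\R^{3K}$ transversely. There $w'=w$, so the restriction has no effect, and by (I) the triple integral for $F'$ equals $T(\alpha^u,\beta^u,\zeta^s)\cdot1$.
\end{proof}

\section{Invariance under Legendrian isotopy}\label{sec:iso}

Let $\Lambda^t$, $t\in[0,1]$, be a Legendrian isotopy, where $\Lambda^0$ has a linear-at-infinity generating family $F$. By the persistence theorem \cite{chekanov,jt,st}, there is a smooth path $F^t$ of generating families for $\Lambda^t$ such that $F^0$ is a stabilization of $F$ and $F^t=F^0$ outside a compact set. This is the path meant in Theorem~\ref{main}(3).

Let $w^t$ be the difference functions. Let $g^t$ be a path of metrics, uniformly equivalent to the standard one, that satisfy the Smale condition at $t=0,1$. We parametrize both paths to be constant near their ends. Nothing generic is assumed for $0<t<1$.

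The form of $F^t$ at infinity shows that, uniformly in $t$, the gradient $\nabla w^t$ grows at most linearly and is bounded away from zero outside a compact set. It also gives a constant $C$ with $|\partial_tw^t|\le C$. Since the $\Lambda^t$ form a compact family of embedded Legendrians, we can use the same $\eps$ and $\omega$ for all $t$.

\subsection{Continuation isomorphisms on $GH^*(F)$}
For small $\lambda>0$, the continuation map $\Phi$ is defined by counting the trajectories from $(p,0)$ to $(q,1)$, with $|p|=|q|$, of the vector field
\begin{equation}\label{field}
\nabla_{g^t}w^t+\lambda(t-t^3)\,\partial_t\quad\text{on }X\times[0,1].
\end{equation}
The path is called \emph{admissible} if the unstable manifolds of the points $(p,0)$ are transverse to the stable manifolds of the points $(q,1)$.

\begin{rem}
In \cite{myer} this field is written as the gradient of $w^t+\lambda(t^2/2-t^4/4)$, which has the additional term $(\partial_tw^t)\,\partial_t$. As in \cite{hutchings}, we omit that term. With it, $t$ need not increase along trajectories, and the definition in \cite{myer} requires that it does. Section 8 of \cite{myer} also uses continuation maps for the functions $w^t_{i,j;3}$. For a fixed $Q$ and product metrics these count the same trajectories as $\Phi$, because the extra coordinate must remain at the minimum of $Q$.
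\end{rem}

Let $t(r)$ be a solution of $\dot t=\lambda(t-t^3)$ running from $0$ to $1$, and write $(w_r,g_r)=(w^{t(r)},g^{t(r)})$. After translating $r$, this pair equals $(w^0,g^0)$ for $r\le0$ and $(w^1,g^1)$ for $r\ge L$, for some $L$. Let $\psi_r:X\to X$ be the flow of the time-dependent field $\nabla_{g_r}w_r$, with $\psi_0=\mathrm{id}$, and put $\psi=\psi_L$. The trajectories of \eqref{field} from $(p,0)$ to $(q,1)$ correspond to the points $y\in W^u(p)$ such that $\psi(y)$ flows to $q$. Admissibility says that these points are cut out transversely.

\begin{lem}\label{slow}
If $\lambda$ is small, then for $0\le r\le r'\le L$:
\begin{enumerate}
\item the map $\psi_{r'}\psi_r^{-1}$ takes $\{w_r>h\}$ into $\{w_{r'}>h\}$, for $h=\eps$ and $h=\omega$;
\item $w_r\circ\psi_r\ge w^0-C$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\frac{d}{dr}w_r(\psi_ry)\ge|\nabla w_r|^2-C|\dot t|$. Integrating gives (2). On the regular levels $\{w^t=\eps\}$ and $\{w^t=\omega\}$, the norm $|\nabla w^t|$ has a positive lower bound independent of $t$. Since $|\dot t|\le\lambda$, the derivative is positive on these levels for small $\lambda$, which gives (1).
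\end{proof}

By the lemma, $\psi$ takes supports for $w^0$ to supports for $w^1$, and is a map of pairs
\[
(\{w^0>\eps\},\{w^0>\omega\})\to(\{w^1>\eps\},\{w^1>\omega\}).
\]
So it induces maps
\[
\psi_*=(\psi^{-1})^*:H^*_\up(w^0)\to H^*_\up(w^1),\qquad\psi^*:H^*_\dn(w^1)\to H^*_\dn(w^0).
\]
Since $\psi$ is a diffeomorphism, (I) gives
\begin{equation}\label{adjoint}
\langle\psi_*a,c\rangle=\langle a,\psi^*c\rangle.
\end{equation}

\begin{prop}\label{cont}
The map $\psi_*$ is an isomorphism, and it is the identity of $H^*_\up(w^0)$ if $F^t$ is constant. For an admissible path, $\Phi$ takes cocycles to cocycles and induces $\psi_*$.
\end{prop}

\begin{proof}
Let $\chi_r$ be the time-$r$ map of the field $v\mapsto\nabla_{g_{r-v}}w_{r-v}$, $0\le v\le r$, which runs the path backward from $r$ to $0$. The proof of Lemma~\ref{slow}(1) applies to it as well. So $\chi_r\psi_r$ is a homotopy from the identity to $\chi_L\psi$ through self-maps of $(\{w^0>\eps\},\{w^0>\omega\})$. Symmetrically, $\psi\chi_L$ is homotopic to the identity. Thus $\psi^*$ is an isomorphism, and so is $\psi_*$ by \eqref{adjoint} and Corollary~\ref{perfect}. If $F^t$ is constant, then $\psi_r$ is itself a homotopy of maps of pairs, so $\psi^*$ and $\psi_*$ are identities.

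Now let $\alpha$ be a cocycle for $w^0$ and $\zeta$ a cycle for $w^1$, both of index $k$. The set $\psi(W^u_k)\cap W^s_k$ is compact because $\psi(W^u_k)$ is a support for $w^1$. Lemma~\ref{count}, with $f_1=\mathrm{id}_X$ and $f_2=\psi$, gives
\[
\langle\Phi\alpha,\zeta\rangle=\int_X\alpha^u\cup\psi^*\zeta^s=\langle\psi_*\alpha^u,\zeta^s\rangle.
\]
The right side vanishes when $\zeta$ is a boundary. So $\Phi\alpha$ is a cocycle, and it represents $\psi_*\alpha^u$.
\end{proof}

\subsection{Continuation and the product}

\begin{thm}\label{iso}
For $a,b\in GH^*(F^0)$, we have $\psi_*\mu_2^0(a\otimes b)=\mu_2^1(\psi_*a\otimes\psi_*b)$.
\end{thm}

\begin{proof}
Represent $a$ and $b$ on supports $Z_1$ and $Z_2$ for $w^0$, and let $c\in H^*_\dn(w^1)$ have the complementary degree. For $r\in[0,L]$, put
\[
f_1^r=\psi_r^{-1}\pi_{12},\qquad f_2^r=\psi_r^{-1}\pi_{23},\qquad f_3^r=\psi_L\psi_r^{-1}\pi_{13}.
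\]
We claim that the set of $(y,r)\in P_3\times[0,L]$ such that
\[
f_1^ry\in Z_1,\qquad f_2^ry\in Z_2,\qquad\eps<w^1(f_3^ry)\le\omega
\]
is compact.

By Lemma~\ref{slow}(1), the first two conditions give $w_r(\pi_{12}y)>\eps$ and $w_r(\pi_{23}y)>\eps$. Then $w_r(\pi_{13}y)>\eps$ by \eqref{add}, and so $w^1(f_3^ry)>\eps$. The strict inequality is therefore automatic, and the set is closed. Next, $w^1(f_3^ry)\le\omega$ forces $w_r(\pi_{13}y)\le\omega$, again by Lemma~\ref{slow}(1). By \eqref{add}, both $w_r(\pi_{12}y)$ and $w_r(\pi_{23}y)$ are at most $\omega$. By Lemma~\ref{slow}(2), $f_i^ry$ lies in the compact set $Z_i\cap\{w^0\le\omega+C\}$ for $i=1,2$. Thus $\pi_{12}y$ and $\pi_{23}y$ stay in a compact set, which proves the claim.

By (H), the integral $\int_{P_3}(f_1^r)^*a\cup(f_2^r)^*b\cup(f_3^r)^*c$ is independent of $r$. Writing $T^0$ and $T^1$ for the triple integrals of $F^0$ and $F^1$, its values at $r=0$ and $r=L$ are $T^0(a,b,\psi^*c)$ and $T^1(\psi_*a,\psi_*b,c)$. With \eqref{adjoint} we obtain
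\begin{align*}
\langle\psi_*\mu_2^0(a\otimes b),c\rangle&=T^0(a,b,\psi^*c)\\
&=T^1(\psi_*a,\psi_*b,c)=\langle\mu_2^1(\psi_*a\otimes\psi_*b),c\rangle.
\end{align*}
The pairing is perfect, so the theorem follows. This completes the proof of Theorem~\ref{main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{am} A. Abbondandolo and P. Majer, \emph{Lectures on the Morse complex for infinite-dimensional manifolds}, in Morse Theoretic Methods in Nonlinear Analysis and in Symplectic Topology, Springer, 2006, 1--74.

\bibitem{az} A. Aizenbud and F. Zapolsky, \emph{Functoriality in Morse theory on closed manifolds}, arXiv:0805.2131.

\bibitem{chekanov} Yu. Chekanov, \emph{Critical points of quasi-functions and generating families of Legendrian manifolds}, Funct. Anal. Appl. \textbf{30} (1996), 118--128.

\bibitem{cg} N. Chriss and V. Ginzburg, \emph{Representation Theory and Complex Geometry}, Birkh\"auser, 1997.

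\bibitem{fr} D. Fuchs and D. Rutherford, \emph{Generating families and Legendrian contact homology in the standard contact space}, J. Topol. \textbf{4} (2011), 190--226.

\bibitem{hl} F. R. Harvey and H. B. Lawson, Jr., \emph{Finite volume flows and Morse theory}, Ann. of Math. \textbf{153} (2001), 1--25.

\bibitem{hatcher} A. Hatcher, \emph{Algebraic Topology}, Cambridge University Press, 2002.

\bibitem{hr} M. B. Henry and D. Rutherford, \emph{A combinatorial DGA for Legendrian knots from generating families}, arXiv:1106.3357.

\bibitem{hutchings} M. Hutchings, \emph{Floer homology of families I}, Algebr. Geom. Topol. \textbf{8} (2008), 435--492.

\bibitem{jt} J. Jordan and L. Traynor, \emph{Generating family invariants for Legendrian links of unknots}, Algebr. Geom. Topol. \textbf{6} (2006), 895--933.

\bibitem{milnor} J. Milnor, \emph{Lectures on the $h$-Cobordism Theorem}, Princeton University Press, 1965.

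\bibitem{ms} J. Milnor and J. Stasheff, \emph{Characteristic Classes}, Princeton University Press, 1974.

\bibitem{myer} Z. Myer, \emph{A product structure on generating family cohomology for Legendrian submanifolds}, arXiv:1712.00364.

\bibitem{rsw} T. O. Rot, M. Starostka and N. Waterstraat, \emph{The relative cup-length in local Morse cohomology}, arXiv:2212.10309.

\bibitem{rv} T. O. Rot and R. C. A. M. Vandervorst, \emph{Functoriality and duality in Morse--Conley--Floer homology}, J. Fixed Point Theory Appl. \textbf{16} (2014), 437--476.

\bibitem{st} J. M. Sabloff and L. Traynor, \emph{Obstructions to Lagrangian cobordisms between Legendrians via generating families}, Algebr. Geom. Topol. \textbf{13} (2013), 2733--2797.

\bibitem{schwarz} M. Schwarz, \emph{Equivalences for Morse homology}, arXiv:math/9905152.

\bibitem{shende} V. Shende, \emph{Generating families and constructible sheaves}, arXiv:1504.01336.

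\bibitem{tt} H. L. Tanaka and L. Traynor, \emph{A stable homotopy invariant for Legendrians with generating families}, arXiv:2408.01587.

\bibitem{traynor} L. Traynor, \emph{Generating function polynomials for Legendrian links}, Geom. Topol. \textbf{5} (2001), 719--760.

\bibitem{viterbo} C. Viterbo, \emph{Symplectic topology as the geometry of generating functions}, Math. Ann. \textbf{292} (1992), 685--710.

\end{thebibliography}

\end{document}
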